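\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\null\hfill\rule{5pt}{5pt}\par\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fW}{\mathfrak W}
\newcommand{\eps}{\varepsilon}
\newcommand{\prt}{\partial}
\newcommand{\la}{\langle}
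\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\title{\sffamily The non-linear Schr\"odinger model with an arbitrary point defect: solution and breaking of the hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the $N$-component quantum non-linear Schr\"odinger (NLS) field for every self-adjoint point defect, on the line or on a star graph, and for every real coupling. The defect may act on the isospin and may bind particles. We prove asymptotic completeness, which realizes the field on the Fock space of a Reflection-Transmission (RT) algebra, enlarged by the bound states.

We then classify the integrable defects. At non-zero coupling, scattering factorizes exactly when the defect is a direct sum of Robin--Dirichlet ends and transparent junctions.

For any other defect and any number $n\ge2$ of particles, the only conserved functions of the momenta are the functions of the energy. This corrects the explicit solution proposed earlier for defects which both reflect and transmit.
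\end{abstract}

\section{Introduction}

When a point defect is inserted in an integrable quantum field theory, one would like to construct the interacting field and to know which conserved charges survive. We treat both problems for the $N$-component NLS model. Let us first recall what is known.

\bigskip

On the line, the model is the Bose gas with contact interaction, solved by Bethe ansatz in \cite{LL,McG,Yang}. Its field is a series of Rosales type in the generators of a Zamolodchikov--Faddeev algebra \cite{Dav}. On the half-line \cite{Gau}, consistency is governed by the reflection equation \cite{Che,Skl}, and the field is built from a boundary algebra \cite{GLM}. The $gl(N)$ reflection matrices were classified in \cite{MRS01}.

\bigskip

For defects which reflect and transmit, two points of view have coexisted. The first one assumes factorized scattering, and finds that simultaneous reflection and transmission require a constant bulk $S$-matrix \cite{DMS,CFG}. The second one uses RT algebras \cite{MRS}, whose consistency relations are weaker. It was applied to the scalar NLS model in \cite{CMR,CMRlet}, and to the $gl(N)$ model by Caudrelier and Ragoucy \cite{CR}. Theorem 3.1 of \cite{CR} states that a Rosales series in RT generators obeys the NLS equation and the conditions
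\begin{equation}\label{CRbc}
\begin{pmatrix}\Phi(+0)\\ \prt_x\Phi(+0)\end{pmatrix}
=\alpha\begin{pmatrix}a&b\\c&d\end{pmatrix}
\begin{pmatrix}\Phi(-0)\\ \prt_x\Phi(-0)\end{pmatrix},
\qquad ad-bc=1=|\alpha| ,
\end{equation}
in mean value. Here $a,b,c,d$ are real scalars, restricted so as to exclude bound states. The scattering amplitudes given there are factorized, so they conserve a whole hierarchy of Hamiltonians.

Later Bethe ansatz solutions with a general defect \cite{CC,BG} use an interaction which also acts between different half-lines. For the local interaction, the $\delta$ impurity has long been expected to diffract \cite{McG}. Two-particle studies find Bethe states in the odd sector only \cite{BZK,OAAVJ}, and diffraction has been computed for weak violations of the Yang--Baxter equation \cite{Lam}. We know of no earlier theorem on the true scattering operator which covers all defects and all particle numbers.

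\bigskip

This article provides one. Section \ref{s2} fixes the notation. In section \ref{s3} we prove the existence statement of \cite{CR} for all self-adjoint defects, any number of half-lines and either sign of the coupling, together with uniqueness and asymptotic completeness (theorems \ref{field} and \ref{AC}). In section \ref{s4} we find all the defects which obey the reflection equation and solve them explicitly (theorem \ref{bethe}). Section \ref{s5} contains the main result, theorem \ref{main}: for all other defects, the energy is the only conserved function of the momenta, in every sector with at least two particles.

It follows that the factorized amplitudes of \cite{CMR,CMRlet,CR} cannot be those of the local model when reflection and transmission are both present. We confirm this at the end by a short independent computation, which shows that the series used there violates the boundary condition at a $\delta$ impurity. Our field is therefore not that series. We give no closed formula for the non-integrable amplitudes, and we do not treat the boundary conditions of higher order in section 4 of \cite{CR}.

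\section{Defects and RT algebras}\label{s2}

\subsection{Basic structures}

Consider $M$ half-lines joined at the origin. We put $V=\bigoplus_{\xi=1}^MV_\xi$ with $V_\xi=\CC^N$, and denote by $\Pi_\xi$ the projection on $V_\xi$. One-particle states belong to $L^2(\RR_+,V)$. The line is the case $M=2$, with $f(x)=(\Phi(x),\Phi(-x))$. A \emph{defect} is a self-adjoint boundary condition for $-\prt_x^2$. These are parametrized by $U(MN)$ and can be written \cite{KS,Kuc}
\begin{equation}\label{bc}
Qf(0)=f(0),\qquad Qf'(0)=\Lambda f(0),
\end{equation}
where $Q$ is an orthogonal projection of $V$ and $\Lambda=Q\Lambda Q$ is Hermitian. One-particle bound states are absent if and only if $\Lambda\ge0$. The wave $(e^{-ikx}+K(k)e^{ikx})v$ obeys (\ref{bc}) for
\begin{equation}
K(k)=\frac{k-i\Lambda}{k+i\Lambda}\,Q-(1-Q).
\end{equation}
The diagonal and off-diagonal blocks of $K$ are the reflection and transmission matrices.

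Particles interact only when they lie on the same half-line. With $P$ the flip of $V\otimes V$ and $g$ the coupling, the bulk matrix is thus
\begin{equation}
S(k)=1-\frac{2ig}{k+ig}\,G,\qquad G=\frac{1+P}2\sum_\xi\Pi_\xi\otimes\Pi_\xi .
\end{equation}
It equals Yang's matrix $(k-igP)/(k+ig)$ on $V_\xi\otimes V_\xi$, and $1$ on $V_\xi\otimes V_{\xi'}$ for $\xi\neq\xi'$. It obeys the Yang--Baxter equation: for three equal labels this is Yang's identity, and otherwise at most one factor differs from $1$. We write $s(k)=(k-ig)/(k+ig)$.

\subsection{Fock space and hierarchy}

An $n$-particle vector in a Fock representation of an RT algebra is a square integrable function of $n$ real momenta \cite{MRS,CMR}. The exchange and reflection-transmission relations determine it from its values at ordered incoming momenta, and these values are arbitrary. Up to normalization, the representation space is therefore
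\begin{equation}
\cF(V)=\bigoplus_{n\ge0}L^2(C_n,V^{\otimes n}),\qquad C_n=\{k\in\RR^n:0<k_1<\dots<k_n\},
\end{equation}
and the Hamiltonians of the hierarchy of \cite{CR} are the multiplication operators
\begin{equation}
H^{(m)}_{RT}=k_1^m+\dots+k_n^m .
\end{equation}
We take these formulas as definitions. They make sense for any defect.

\section{NLS with an arbitrary defect}\label{s3}

\subsection{The field}

Let $\cH=\bigoplus\cH_n$ be the symmetric Fock space over $L^2(\RR_+,V)$, with vacuum $\Omega$. Scalar products are antilinear on the left. The canonical field is $\Phi_{\xi i}(x)\psi=\sqrt n\,\psi_{\xi i}(x,\cdot)$. Let $\cQ_n$ be the space of $H^1$ functions in $\cH_n$ such that $Q\Phi(0)\psi=\Phi(0)\psi$. On it we define the energy form
\begin{equation}\label{form}
\fh(\psi)=\int_0^\infty\Big(\|\prt_x\Phi(x)\psi\|^2+g\sum_{\xi,i,j}\|\Phi_{\xi j}(x)\Phi_{\xi i}(x)\psi\|^2\Big)dx+\la\Phi(0)\psi,\Lambda\Phi(0)\psi\ra .
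\end{equation}
By the trace inequality, the terms in $g$ and $\Lambda$ are bounded by $c_n\|\psi\|\,\|\nabla\psi\|$. Hence $\fh$ is closed and bounded below on each $\cH_n$, and defines a self-adjoint operator $H$. Let $\cD$ be the space of finite particle vectors in $D(H)$. We write $\psi_t=e^{-itH}\psi$ and $\Phi(x,t)=e^{itH}\Phi(x)e^{-itH}$.

\begin{theo}\label{field}
For every defect and every $g\in\RR$, the field $\Phi(x,t)$ obeys the equal time canonical commutation relations. For $\varphi,\psi\in\cD$, the function $u=\la\varphi,\Phi(x,t)\psi\ra$ belongs to $C^1(\RR_t,L^2)$. At each time it is $H^2$ in $x$, satisfies (\ref{bc}), tends to $0$ as $x\to\infty$, and obeys
\begin{equation}\label{eom}
(i\prt_t+\prt_x^2)u=2g\,c,\qquad c_{\xi i}=\sum_j\la\Phi_{\xi j}(x,t)\varphi,\Phi_{\xi j}(x,t)\Phi_{\xi i}(x,t)\psi\ra .
\end{equation}
No other Hamiltonian has these properties, among the self-adjoint operators which annihilate $\Omega$, conserve the particle number, and have domain contained in $H^1$ in each sector.
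\end{theo}

\prf The commutation relations are preserved by unitary conjugation. Let $f\in\cQ_1$, $\varphi\in\cQ_{n-1}$ and $\psi\in\cQ_n$. At $t=0$, the trace inequality gives $u\in\cQ_1$ and $c\in L^2$. Write (\ref{form}) as a sum over particles and pairs of particles. As $\psi$ is symmetric, we may replace $\Phi^\dagger(f)\varphi$ by $\sqrt n\,f\otimes\varphi$ in $\fh(\Phi^\dagger(f)\varphi,\psi)$. Separating the terms which involve the first particle, we get
\begin{equation}\label{comm}
\fh(\Phi^\dagger(f)\varphi,\psi)-\fh(\varphi,\Phi(f)\psi)=\fh(f,u)+2g\la f,c\ra .
\end{equation}
Now let $\varphi,\psi\in\cD$. The map $(\varphi,\psi)\mapsto u$ is bounded for the $L^2$ norms, so $u$ is $C^1$ in time. Applied to $\varphi_t,\psi_t$, the left side of (\ref{comm}) is $\la f,i\prt_tu\ra$. Thus $\fh(f,u)=\la f,i\prt_tu-2gc\ra$ for all $f\in\cQ_1$. This says that $u$ lies in the one-particle domain and obeys (\ref{eom}). Functions in that domain are $H^2$, satisfy (\ref{bc}) and vanish at infinity.

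Let $H'$ be another such Hamiltonian, equal to $H$ on $\cH_{n-1}$, and let $\psi\in D(H')\cap\cH_n$. The first condition in (\ref{bc}) gives $\psi\in\cQ_n$. Then (\ref{bc}), (\ref{eom}) and (\ref{comm}) give $\la\Phi^\dagger(f)\varphi,H'\psi\ra=\fh(\Phi^\dagger(f)\varphi,\psi)$ for $f\in\cQ_1$ and $\varphi\in\cD\cap\cH_{n-1}$. The vectors $\Phi^\dagger(f)\varphi$ are total in $\cQ_n$, which is also the form domain for $g=0$. So $H'\subset H$ on $\cH_n$, and equality follows from self-adjointness. We conclude by induction. \finprf

\subsection{Asymptotic states and RT realization}

Restricting wave functions to $x\in C_n$ identifies $\cH_n$ with $L^2(C_n,V^{\otimes n})$. The Hamiltonian then belongs to the following class. Let $(\nu_j)_{j\in J}$ be a basis of unit vectors of a Euclidean space $X$, with $\nu_i\cdot\nu_j\le0$ for $i\ne j$. Let $C=\{x:\nu_j\cdot x>0,\ j\in J\}$, with walls $\Gamma_j$. On a finite-dimensional Hilbert space, take orthogonal projections $Q_j$ and Hermitian matrices $\Lambda_j=Q_j\Lambda_jQ_j$. Then $H$ is the operator of the form
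\begin{equation}\label{cone}
\fh(\psi)=\|\nabla\psi\|^2+\fv(\psi),\qquad\fv(\psi)=\sum_j\int_{\Gamma_j}\la\psi,\Lambda_j\psi\ra ,
\end{equation}
on $\cQ=\{\psi\in H^1(C):Q_j\psi=\psi\text{ on }\Gamma_j\}$. For NLS we have $J=\{0,\dots,n-1\}$, $\nu_0=e_1$, and $Q_0,\Lambda_0$ are $Q,\Lambda$ acting on the first factor. For $j\geq1$,
\[
\nu_j=\frac{e_{j+1}-e_j}{\sqrt2},\qquad Q_j=\frac{1+P_{j,j+1}}2,\qquad\Lambda_j=\frac g{\sqrt2}\,G_{j,j+1}.
\]

For $I\subset J$, let $X^I$ be the span of the $\nu_j$ with $j\in I$, and $X_I$ its orthogonal complement. Keeping only the walls in $I$ gives a cone $C_I=C^I\times X_I\supset C$ and an operator $H_I=H^I-\Delta_{X_I}$, with form domain $\cQ_I$. The operator $H^I$ is again of the class (\ref{cone}). Let $\cB^I$ be the closed span of its eigenvectors, and let $F_I=\{k\in X_I:\nu_j\cdot k>0,\ j\notin I\}$. For $b\in\cB^I$ and $f\in L^2(F_I)$ we set
\begin{equation}\label{W}
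W_\pm(b\otimes f)=\lim_{t\to\pm\infty}e^{itH}1_C\,e^{-itH_I}(b\otimes\hat f_\pm),\qquad
\hat f_\pm(x)=\int e^{\pm ik\cdot x}\frac{f(k)\,dk}{(2\pi)^{\dim X_I/2}} .
\end{equation}

For NLS, a subset $I$ is a decomposition $n=n_0+n_1+\dots+n_r$: there are $n_0\geq0$ particles at the defect and $r$ moving clusters. The operator $H^I$ is the sum of their internal Hamiltonians, so $\cB^I$ is the tensor product of their spaces of bound states, and $F_I\simeq C_r$. Let $\cB\subset\cH$ be the closed span of the eigenvectors of $H$. Let $\cE_m$ be the space of bound states of a moving cluster of $m$ particles, and $\cE=\bigoplus_{m\ge1}\cE_m$. Note that $\cE_1=V$. Summing $\cB^I\otimes L^2(F_I)$ over $n$ and $I$ gives $\cB\otimes\cF(\cE)$.

\begin{theo}\label{AC}
For every operator of the class (\ref{cone}), the limits (\ref{W}) exist and define unitary maps from $\bigoplus_I\cB^I\otimes L^2(F_I)$ onto $L^2(C)$. In particular, for every defect and every $g\in\RR$, the maps $W_\pm:\cB\otimes\cF(\cE)\to\cH$ are unitary. If $g\ge0$, then $\cE=V$ and
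\[
W_\pm^{-1}HW_\pm=H|_{\cB}\otimes1+1\otimes H^{(2)}_{RT}.
\]
If also $\Lambda\ge0$, then $\cB=\CC\Omega$.
\end{theo}

In the last case, $W_-^{-1}\Phi W_-$ is a canonical field on the RT Fock space. It evolves with $H^{(2)}_{RT}$ and obeys the equation of motion and the boundary conditions. For (\ref{CRbc}), this is the existence statement of \cite{CR}.

\subsection{Proof of completeness}

We follow Graf's proof \cite{Graf} of the Sigal--Soffer theorem \cite{SS}, with a Mourre estimate in the manner of \cite{FH}; see also \cite{DG}. Singular potentials and hard cores were treated in \cite{Gri}. What has to be adapted here is the choice of cut-offs, which must respect the matrix boundary conditions.

A smooth real function $\chi$ is called \emph{flat} if its derivatives of order $\geq1$ are bounded and, for some $\delta>0$ and all $j$, $\nu_j\cdot\nabla\chi=0$ wherever $\nu_j\cdot x<\delta$. A function on $\overline C$ is \emph{of type $I$} if its support lies at a positive distance from the hyperplanes $\nu_j^\perp$, $j\notin I$. We extend it by zero to $C_I$.

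Let $\chi$ be of type $I$, bounded with all its derivatives, and with zero normal derivative on the walls. An integration by parts in the forms shows that $\chi$ maps $D(H)$ to $D(H_I)$ and $D(H_I)$ to $D(H)$, with
\begin{equation}\label{loc}
H_I\chi-\chi H=-2\nabla\chi\cdot\nabla-\Delta\chi ,
\end{equation}
and likewise with $H$ and $H_I$ exchanged.

\begin{lem}\label{cut}
(i) Every $\theta\in C_c(\overline C)$ of type $I$ is a uniform limit of compactly supported flat functions of type $I$.

(ii) There are flat functions $\chi_I$ of type $I$ with $\sum_I\chi_I^2=1$ on $\overline C$, such that $\chi_J$ has compact support.

(iii) If $\chi$ is flat with compact support in $\overline C$, there is a convex flat function $\rho$ on $X$ with $\pm\chi''\le\rho''$ on $\overline C$, such that $\rho-x\cdot\nabla\rho$, $\rho''x$ and $x\cdot\rho''x$ are bounded.
\end{lem}

\prf Let $\pi$ be the nearest point projection on $\overline C$. It is $1$-Lipschitz and piecewise linear, $|\pi|$ is convex, $\pi=\nabla|\pi|^2/2$, and
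\[
\pi(x)=x+\sum_ic_i\nu_i,\qquad c_i\ge0,\qquad c_i\,\nu_i\cdot\pi(x)=0 .
\]
If $\nu_j\cdot\pi(x)>0$, then $c_j=0$ and so $\nu_j\cdot x\ge\nu_j\cdot\pi(x)>0$. Hence $\nu_j\cdot\pi=0$ on the half-space $\nu_j\cdot x\le0$.

Let $\mu$ be a smooth probability density with compact support in $C\cap\{|z|<\delta\}$, and let $\pi_\delta=\mu*\pi$. Then $|\pi_\delta(x)-x|\le\delta$ on $\overline C$, and for some $\delta'>0$ we have $\nu_j\cdot\pi_\delta=0$ where $\nu_j\cdot x<\delta'$. Since $\pi_\delta$ is a gradient, $(\nu_j\cdot\nabla)\pi_\delta=0$ there too. So $\theta\circ\pi_\delta$ is flat for any smooth $\theta$ with bounded derivatives, which gives (i). For (ii), take $\delta<1$ and
\[
\theta=\prod_{j\in I}\cos\omega(\nu_j\cdot x)\prod_{j\notin I}\sin\omega(\nu_j\cdot x),
\]
where $\omega$ is smooth, $\sin\omega=0$ on $(-\infty,1]$ and $\cos\omega=0$ on $[2,\infty)$.

For (iii), let $\delta$ be the flatness constant of $\chi$. The function $r=(1+|\pi|^2)^{1/2}$ is convex, $\nabla r=\pi/r$ is bounded and Lipschitz, and $r-x\cdot\nabla r=1/r$. Hence $r''x$ and $x\cdot r''x$ are bounded, and $\mu*r$ is convex and flat with the required bounds. Fix $x$ in the support of $\chi$. For almost every $z$ in the support of $\mu$, the map $\pi$ coincides near $x-z$ with the orthogonal projection $\pi_I$ on some $X_I$, so that $r''(x-z)\ge r^{-3}\pi_I$. The components in $X^I$ obey $x^I=z^I-\sum_{i\in I}c_i\nu_i$. Taking the scalar product with $x\in\overline C$ gives $|x^I|\le|z|<\delta$. By flatness, $\chi''(x)\nu_i=0$ for $i\in I$, that is $\chi''(x)=\pi_I\chi''(x)\pi_I$. Thus $\pm\chi''(x)\le c\,r''(x-z)$ with $c$ independent of $x$ and $z$, and $\rho=c\,\mu*r$ works. \finprf

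\begin{lem}\label{DS}
If $\theta\in C_c(\overline C)$ is of type $I$, then $e^{itH_I}\theta(x/2t)e^{-itH}$ and $e^{itH}\theta(x/2t)e^{-itH_I}$ converge strongly as $t\to+\infty$.
\end{lem}

\prf The evolution is uniformly bounded on $\cQ$. Let $\varphi,\psi\in\cQ$. For a bounded Lipschitz function $\lambda$,
\begin{equation}\label{d1}
\frac d{dt}\la\varphi_t,\lambda\psi_t\ra=i\la\nabla\varphi_t,(\nabla\lambda)\psi_t\ra-i\la(\nabla\lambda)\varphi_t,\nabla\psi_t\ra .
\end{equation}
If a unitary group $U_s$ acts continuously on $\cQ$, and $\fh_s=\fh(U_s\cdot,U_s\cdot)$, then
\begin{equation}\label{d2}
\frac d{dt}\la\varphi_t,(U_s-1)\psi_t\ra=i(\fh_s-\fh)(U_{-s}\varphi_t,\psi_t).
\end{equation}
Take $\lambda$ flat, $\cA=\nabla\lambda\cdot\nabla+\frac12\Delta\lambda$ and $U_s=e^{s\cA}$. Near $\Gamma_j$, the flow of $\nabla\lambda$ leaves $\nu_j\cdot x$ unchanged. It therefore preserves $\Gamma_j$, and its Jacobian there is the tangential one. So $U_s$ preserves $\cQ$ and $\fv$. Integrate (\ref{d2}) in $t$, divide by $s$ and let $s\to0$. Since $\Delta\lambda$ is flat too, no boundary term appears:
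\begin{equation}\label{d3}
\frac d{dt}\la\varphi_t,-2i\cA\psi_t\ra=4\la\nabla\varphi_t,\lambda''\nabla\psi_t\ra-\la\varphi_t,(\Delta^2\lambda)\psi_t\ra .
\end{equation}
Now let $\lambda=t\chi(x/2t)$, with $\chi$ one of the two functions in lemma \ref{cut}(iii). Put $D=-i\nabla-x/2t$ and $\beta(t)=\la\varphi_t,(\prt_t\lambda-2i\cA)\psi_t\ra$. Then (\ref{d1}) and (\ref{d3}) give
\begin{equation}\label{d4}
\beta'(t)=\frac1t\la D\varphi_t,\chi''(x/2t)D\psi_t\ra-\frac1{16t^3}\la\varphi_t,(\Delta^2\chi)(x/2t)\psi_t\ra .
\end{equation}
For the function $\rho$ and $\varphi=\psi$, we have $|\beta(t)|\le c\|\psi\|_\cQ^2$ for $t\geq1$. Hence
\begin{equation}\label{prop}
\int_1^\infty\la D\psi_t,\rho''(x/2t)D\psi_t\ra\,\frac{dt}t\le c\|\psi\|_\cQ^2 .
\end{equation}
The same estimate holds for $H_I$.

Let $\chi$ be flat, of type $I$ and compactly supported. Formulas (\ref{d1})--(\ref{d4}) remain true when $\varphi\in\cQ_I$ evolves with $H_I$. Indeed they involve only the support of $\lambda$, where the two forms agree. By $\pm\chi''\le\rho''$, the Schwarz inequality and (\ref{prop}), $\beta(t)$ converges uniformly for $\|\varphi\|_{\cQ_I}\le1$. But $\beta$ is the derivative of $t\la\varphi,y(t)\ra$, where $y(t)=e^{itH_I}\chi(x/2t)\psi_t$. Taking time averages, $y(t)$ converges in the dual of $\cQ_I$. It is bounded in $\cQ_I$, so it converges in $L^2$. Density and lemma \ref{cut}(i) give the first limit. The second one is symmetric. \finprf

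We next apply (\ref{d2}) to dilations, for which $\fh_s=e^{2s}\|\nabla\cdot\|^2+e^s\fv$. Let $\fb=2\|\nabla\cdot\|^2+\fv$, a form bounded below. Dividing by $s$ as before, we find that $\fb$ vanishes on eigenvectors of $H$. For compactly supported $\varphi\in\cQ$ and $t\ge0$ we find
\begin{equation}\label{vir}
\|x\varphi_t\|\le\|x\varphi\|+ct\|\varphi\|_\cQ,\qquad\frac d{dt}\,{\rm Im}\la x\varphi_t,\nabla\varphi_t\ra=\fb(\varphi_t).
\end{equation}
The first relation comes from (\ref{d1}) with $\lambda=\min(|x|,R)^2$ and $R\to\infty$. It justifies the limit $s\to0$ in the second.

\begin{lem}\label{mourre}
The set $\cT$ of eigenvalues of all the $H^I$, $I\subset J$, is closed and countable. For any $\eps>0$ and $E_0\in\RR$ there is a $c$ such that, for $E\le E_0$ and $\psi\in D(H)$,
\begin{equation}\label{mo}
\fb(\psi)\ge\big(2\dist(E,\cT)-\eps\big)\|\psi\|^2-c\|(H-E)\psi\|^2 .
\end{equation}
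\end{lem}

\prf We use induction on $|J|$. For $J=\emptyset$ we have $H=0$, $\fb=0$, $\cT=\{0\}$, and $c=1/\eps$ works. In general, let $\cT'$ be the closed countable set of eigenvalues of the $H^I$ with $I\neq J$. Apply the inductive estimate for $H^I$ at the energy $E-p^2$, $p\in X_I$. Since $\dist(E-p^2,\cT')+p^2\ge\dist(E,\cT')$, we get (\ref{mo}) for $H_I$, with $\cT'$ in place of $\cT$.

Suppose that $\varphi_l\to0$ weakly and $(H-E)\varphi_l\to0$. We claim that
\begin{equation}\label{ess}
\liminf\big(\fb(\varphi_l)-2\dist(E,\cT')\|\varphi_l\|^2\big)\ge0 .
\end{equation}
The sequence is bounded in $\cQ$. Put $\varphi_l^I=\chi_I(x/R_l)\varphi_l$. By Rellich's theorem, $\varphi_l^J\to0$ if $R_l\to\infty$ slowly enough, and then $\liminf\fb(\varphi_l^J)\geq0$. We also have $\fb(\varphi_l)=\sum_I\fb(\varphi_l^I)+o(1)$, and $(H_I-E)\varphi_l^I\to0$ by (\ref{loc}). The estimates for the $H_I$ now give (\ref{ess}). Applied to orthonormal eigenvectors, (\ref{ess}) shows that eigenvalues of $H$ accumulate only in $\cT'$. So $\cT$ is closed and countable.

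If (\ref{mo}) fails, there are unit vectors $\psi_l$ and energies $E_l\le E_0$ with
\[
\fb(\psi_l)+l\,\|(H-E_l)\psi_l\|^2<2\dist(E_l,\cT)-\eps\le2|E_l| .
\]
As $\fb$ and $H$ are bounded below, $E_l$ is bounded. Along a subsequence, $E_l\to E$, $(H-E)\psi_l\to0$, and $\psi_l\to\psi$ weakly in $\cQ$ with $H\psi=E\psi$. Since $\fb(\psi)=0$, we have $\fb(\psi_l)=\fb(\psi_l-\psi)+o(1)$. Either $\psi=0$ or $E\in\cT$. In both cases (\ref{ess}) gives $\liminf\fb(\psi_l)\ge2\dist(E,\cT)$, a contradiction. \finprf

\noindent\underline{Proof of theorem \ref{AC}:}\ The class (\ref{cone}) is stable under complex conjugation, so it is enough to treat $W_+$. Let $b$ be an eigenvector of $H^I$ and $f\in L^2(X_I)$. The free evolution has asymptotic velocity $2k$, so for bounded continuous $\theta$,
\begin{equation}\label{vel}
\theta(x/2t)e^{-itH_I}(b\otimes\hat f_+)-e^{-itH_I}\big(b\otimes\widehat{(\theta f)}_+\big)\to0 .
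\end{equation}
If $f$ has compact support in $F_I$, choose $\theta$ of type $I$ equal to $1$ on this support. Lemma \ref{DS} then shows that (\ref{W}) exists and is isometric. Different $I$ give orthogonal ranges by (\ref{vel}), because the $F_I$ are disjoint. Moreover $W_+$ intertwines the evolutions, and its range contains $\cB^J$.

We prove surjectivity by induction on $|J|$, the case $J=\emptyset$ being trivial. Suppose that the orthogonal complement of the range is not zero. It reduces $H$, and its spectral measures are continuous, so they do not charge $\cT$. By lemma \ref{mourre} it contains a unit vector $\psi$, with spectral support in a small interval, such that $\fb(\psi_t)\ge2\beta_0>0$ for all $t$.

Let $\theta\in C_c(\overline C)$ be of type $I\ne J$. By lemma \ref{DS}, $\theta(x/2t)\psi_t=e^{-itH_I}\phi+o(1)$ for some $\phi$. Apply the induction hypothesis to $H^I$. For large $t$, and up to an arbitrarily small error, $e^{-itH_I}\phi$ is the restriction of a finite sum of terms $e^{-itH_{I'}}(b\otimes\hat f_+)$. Here $I'\subset I$, $b$ is an eigenvector of $H^{I'}$, and $f\in L^2(X_{I'})$. By (\ref{vel}), the part of $f$ outside $\overline{F_{I'}}$ leaves $C$. So the scalar product of $\psi_t$ with such a term tends to $\la\psi,W_+(b\otimes1_{F_{I'}}f)\ra=0$. Hence $\la\psi_t,\theta(x/2t)\psi_t\ra\to0$.

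Such functions $\theta\ge0$ cover $\overline C\setminus\{0\}$. By (\ref{vir}) and density, the mass in $|x|>Rt$ is small for large $R$ and $t$. Therefore $1_{|x|>\eps t}\psi_t\to0$ for every $\eps>0$. The same holds for $1_{|x|>\eps t}\nabla\psi_t$, by the identity
\[
\fh(\zeta\psi_t)={\rm Re}\la\zeta^2\psi_t,H\psi_t\ra+\|(\nabla\zeta)\psi_t\|^2
\]
with $\zeta$ a smooth cut-off to this region. Finally take $\varphi$ compactly supported and close to $\psi$ in $\cQ$, so that $\fb(\varphi_t)\ge\beta_0$ for all $t$. Using (\ref{vir}) and splitting the integral at $|x|=\eps t$,
\[
\beta_0\le\limsup_{t\to\infty}t^{-1}|\la x\varphi_t,\nabla\varphi_t\ra|\le c\big(\eps+\|\varphi-\psi\|_\cQ\big).
\]
The right side is arbitrarily small, which is a contradiction.

If $\fv\ge0$ and $J\ne\emptyset$, then $\fb$ is strictly positive, so there is no eigenvector. This gives the statements for $g\ge0$ and for $\Lambda\ge0$. \finprf

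\section{Classifying the integrable defects}\label{s4}

\subsection{Classification}

From now on $g\ne0$. The reflection equation of the model is $\Sigma_+=\Sigma_-$, where
\begin{equation}\label{RE}
\begin{aligned}
\Sigma_+(p,q)&=K_1(p)\,S(p+q)\,K_2(q)\,S(q-p),\\
\Sigma_-(p,q)&=S(q-p)\,K_2(q)\,S(p+q)\,K_1(p).
\end{aligned}
\end{equation}
We call a defect \emph{elementary} if the half-lines can be divided into singletons and pairs so that (\ref{bc}) is a direct sum of conditions of the following two kinds.
\begin{itemize}
\item A \emph{Robin--Dirichlet end}: $Q_\xi f_\xi(0)=f_\xi(0)$ and $Q_\xi f_\xi'(0)=\eta_\xi f_\xi(0)$, where $Q_\xi$ is an orthogonal projection of $V_\xi$ and $\eta_\xi\in\RR$.
\item A \emph{transparent junction}: $f_\xi(0)=Uf_{\xi'}(0)$ and $f_\xi'(0)=-Uf_{\xi'}'(0)$, where $U\in U(N)$.
\end{itemize}
The first kind is known from the half-line \cite{MRS01,CZ}. The second is a line without defect, up to a rotation of the isospin on one side.

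\begin{prop}\label{class}
The identity $\Sigma_+=\Sigma_-$ holds if and only if the defect is elementary.
\end{prop}

\prf Assume the identity. Let $\EE=2Q-1$, so that $K(q)=\EE+O(1/q)$. The terms of order $1/q$ in $\Sigma_+-\Sigma_-$ give $[K_1(p),G\EE_2+\EE_2G]=0$. Let $B$ commute with $\EE$. Multiplying by $\EE_2B_2$ and taking the trace on the second space, we obtain
\begin{equation}\label{slice}
[K(p),\Upsilon(B)]=0,\qquad\Upsilon(B)=2\tr_2(GB_2)=\sum_\xi\big(\Pi_\xi B\Pi_\xi+\tr(\Pi_\xi B)\,\Pi_\xi\big).
\end{equation}
The map $\Upsilon$ is self-adjoint on ${\rm End}\,V$ for the Hilbert--Schmidt product. It equals $0$ on off-diagonal blocks, $1$ on traceless diagonal blocks, and $N+1$ on the span of the $\Pi_\xi$. Letting $p\to\infty$ in (\ref{slice}), we see that $\Upsilon$ preserves the commutant of $\EE$. It thus commutes with the self-adjoint involution $B\mapsto\EE B\EE$, which must preserve the span of the $\Pi_\xi$. Comparing ranks, $\EE\Pi_\xi\EE=\Pi_{\xi'}$ for some involution $\xi\mapsto\xi'$.

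Let $\mathfrak A$ be the algebra of block diagonal matrices which commute with $\EE$. The map $\Upsilon$ is a bijection of $\mathfrak A$, so $K(p)$ and $\Lambda$ commute with $\mathfrak A$. Since $\Pi_\xi+\Pi_{\xi'}\in\mathfrak A$, the defect splits along the orbits of the involution. On a singleton, the range of $Q$ is a subspace of $V_\xi$. On a pair, it is the graph of the unitary map $\EE:V_{\xi'}\to V_\xi$. In both cases $\mathfrak A$ induces all the endomorphisms of this range, so $\Lambda$ is a scalar $\eta$ on it. On each orbit we therefore have
\begin{equation}\label{Kblock}
K(k)=\frac{k\EE-i\eta}{k+i\eta}=R(k)+T(k)\EE,\qquad R(k)=\frac{-i\eta}{k+i\eta},\qquad T(k)=\frac k{k+i\eta}.
\end{equation}
A singleton is thus a Robin--Dirichlet end. For a pair we meet the obstruction of \cite{DMS}. Apply (\ref{RE}) to $v\otimes v$ with $v\in V_\xi$, and project on $V_\xi\otimes V_{\xi'}$. This gives $R(p)T(q)\big(s(q-p)-s(p+q)\big)=0$. So $\eta=0$, and the junction is transparent.

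Conversely, let the defect be elementary. On the tensor product of two different summands, $S=1$ and there is nothing to prove. For a transparent junction, $K=\EE$, and $\EE_1\EE_2$ commutes with $S$. The identity then says that $S(q-p)$ commutes with $\EE_2S(p+q)\EE_2$. This holds because they differ from $1$ on orthogonal subspaces.

For a Robin--Dirichlet end, clear the denominators, so that $K(k)=k\EE-i\eta$ and $S(k)=k-igP$. The terms of degree $0$ and $2$ in $g$ agree. The terms of degree $1$ differ by
\[
-ig\Big((q-p)\big[K_1(p)K_1(q)-K_2(p)K_2(q)\big]+(p+q)\big[K_1(p)K_2(q)-K_1(q)K_2(p)\big]\Big)P .
\]
The two brackets equal $-i\eta(p+q)(\EE_1-\EE_2)$ and $-i\eta(p-q)(\EE_1-\EE_2)$, so this vanishes. \finprf

\subsection{Explicit solution}

From here on, $W_\pm$ is restricted to the channel $L^2(C_n,V^{\otimes n})$ of $n$ unbound particles. The scattering operator in this channel is $\bS_n=W_+^*W_-$. It commutes with the energy $|k|^2$. When $g>0$ and $\Lambda\ge0$, it is the full $n$-particle scattering operator.

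Let $\fW$ be the group of signed permutations, generated by the reflections $\sigma_j$ in the walls of $C_n$. For $p\in\RR^n$ define the unitary matrices
\[
Y_0(p)=K_1(-p_1),\qquad Y_j(p)=P_{j,j+1}S_{j,j+1}(p_j-p_{j+1})\quad(j\ge1).
\]
A direct check shows that $\psi=\big(e^{ip\cdot x}+e^{i\sigma_jp\cdot x}\,Y_j(p)\big)v$ obeys the boundary conditions on $\Gamma_j$, which are $Q_j\psi=\psi$ and $Q_j\,\nu_j\cdot\nabla\psi=\Lambda_j\psi$.

\begin{theo}\label{bethe}
For an elementary defect, the rules $A_{-{\rm id}}=1$ and $A_{\sigma_jw}(k)=Y_j(wk)A_w(k)$ define $A_w(k)$ for all $w\in\fW$. For $f\in C_c^\infty(C_n,V^{\otimes n})$,
\begin{equation}\label{BA}
(W_-f)(x)=(2\pi)^{-n/2}\sum_{w\in\fW}\int e^{iwk\cdot x}A_w(k)f(k)\,dk,\qquad W_-f=W_+A_{\rm id}f .
\end{equation}
Thus $\bS_n$ is multiplication by the factorized unitary matrix $A_{\rm id}(k)$.
\end{theo}

\prf The rules respect the Coxeter relations of $\fW$. This follows from $Y_j(\sigma_jp)Y_j(p)=1$, the commutation of distant factors, the Yang--Baxter equation and proposition \ref{class}. Pairing $w$ with $\sigma_jw$, we see that the sum obeys the conditions on each $\Gamma_j$. It is a Schwartz function, so it lies in $D(H)$ and evolves by $f\mapsto e^{-it|k|^2}f$. As $t\to\pm\infty$, only the term $w=\pm{\rm id}$ remains in $C_n$. \finprf

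\section{Breaking of the hierarchy}\label{s5}

\subsection{General discussion}

For any defect, the operators $W_-H^{(m)}_{RT}W_-^*$ commute with $H$ and with each other. So do the operators $W_+H^{(m)}_{RT}W_+^*$. The existence of a commuting hierarchy is therefore no test of integrability. What matters is whether the incoming and outgoing hierarchies agree. We call a real measurable function on $C_n$ \emph{conserved} if the spectral projections of the corresponding multiplication operator commute with $\bS_n$.

\begin{theo}\label{main}
Let $g\ne0$ and $n\ge2$, with $M$ and $N$ arbitrary.
\begin{itemize}
\item[(i)] If the defect is elementary, every function of $k_1,\dots,k_n$ is conserved.
\item[(ii)] Otherwise, every conserved function equals almost everywhere a function of $k_1^2+\dots+k_n^2$. In particular, $H^{(m)}_{RT}$ is conserved only for $m=0$ and $m=2$, and $\bS_n$ is not a multiplication operator.
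\end{itemize}
\end{theo}

Part (i) is contained in theorem \ref{bethe}. For (ii), we move wave packets apart with a large phase, an idea taken from \cite{SW,Par}. This shows that the kernel of $\bS_2$ has a pole on the diagonal, with residue proportional to $\Sigma_+-\Sigma_-$; compare \cite{Lam}. It also shows that $\bS_2$ can be recovered from $\bS_n$ for each pair of particles.

\subsection{Proof of the breaking}

We call \emph{mirrors} the hyperplanes $x_i=0$ and $x_i=\pm x_j$. Let $O\subset C_n$ be open and connected, $\Theta$ a smooth real function on $O$, and $\tau_*\in\RR\cup\{+\infty\}$. Consider the lines
\[
\gamma_k(\tau)=2\tau k-\nabla\Theta(k),\qquad k\in O .
\]
Assume that no point $\gamma_k(\tau)$ with $\tau<\tau_*$ lies on two mirrors. If $\tau_*$ is finite, assume that $\gamma_k(\tau_*)$ lies on none. The mirrors crossed before $\tau_*$ are then met at times $\tau_1<\dots<\tau_l$, in an order independent of $k$. Put $\tau_0=-\infty$ and $\tau_{l+1}=\tau_*$. Let $w_r\in\fW$ map $\gamma_k(\tau)$ into $C_n$ for $\tau_r<\tau<\tau_{r+1}$. Then $w_0=-{\rm id}$ and $w_r=\sigma_{j_r}w_{r-1}$ for some $j_r$. Set $A_0=1$ and $A_r=Y_{j_r}(w_{r-1}k)A_{r-1}$, and for $f\in C_c^\infty(O,V^{\otimes n})$,
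\[
u_r(t,x)=(2\pi)^{-n/2}\int e^{iw_rk\cdot x-it|k|^2+iL\Theta(k)}A_r(k)f(k)\,dk .
\]

\begin{lem}\label{optics}
As $L\to+\infty$, we have in $L^2(C_n)$
\begin{align*}
e^{-iL\tau_*H}\,W_-e^{iL\Theta}f&=u_l(L\tau_*)+O(L^{-\infty})&&\text{if }\tau_*<\infty,\\
W_-e^{iL\Theta}f&=W_+e^{iL\Theta}A_lf+O(L^{-\infty})&&\text{if }\tau_*=\infty .
\end{align*}
The corresponding statement holds for $W_+$ with time reversed.
\end{lem}

\prf By a partition of unity we may assume that $f$ is supported as close as we like to a point $k^0$. Let $\gamma=\gamma_{k^0}$ and $\ell=(L^2+t^2)^{1/2}$. Choose $\eps>0$ with $4\eps$ smaller than all the gaps $\tau_{r+1}-\tau_r$. Let $\theta_r$ be smooth, equal to $1$ within $\eps$ of the interval $(\tau_r,\tau_{r+1})$, and zero beyond $2\eps$. Let $\zeta$ be a smooth radial function, equal to $1$ on the unit ball and supported in the ball of radius $2$. For $t\le L\tau_*$ define
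\[
\chi=1-\prod_{w\in\fW}\Big(1-\zeta\Big(\frac{x-Lw\gamma(t/L)}{\delta\ell}\Big)\Big),\qquad
\Psi=\chi\sum_{r=0}^l\theta_r(t/L)\,u_r .
\]
The function $\chi$ is $\fW$-invariant, so its normal derivative vanishes on the walls. Take $\delta$ small. If $|t/L-\tau_r|\le\eps$ with $1\le r\le l$, then $\Psi=\chi(u_{r-1}+u_r)$, and $\Gamma_{j_r}$ is the only wall which meets the support of $\chi$. At other times no wall meets it. Hence $\Psi(t)\in D(H)$.

Take the support of $f$ so small that $L|\gamma_k(t/L)-\gamma(t/L)|\le\delta\ell/2$ on it. Let $d_r=|x-Lw_r\gamma(t/L)|$. Where $d_r\ge\delta\ell$, the $k$-gradient of the phase of $u_r$ has length at least $d_r/2$, and the higher derivatives are $O(\ell)$. Integration by parts gives $|u_r|+|\nabla u_r|=O(d_r^{-\infty})$ there.

Each $u_r$ solves the free equation. So every term of $(i\prt_t-H)\Psi$ contains a derivative of $\chi$ or of $\theta_r$. In the first case $d_r\ge\delta\ell$ by construction. In the second, $w_r\gamma(t/L)$ stays in a compact set disjoint from $\overline{C_n}$, so again $d_r\ge\delta\ell$ on $C_n$ for small $\delta$. Thus $\|(i\prt_t-H)\Psi\|=O(\ell^{-\infty})$, and its time integral is $O(L^{-\infty})$. Finally, $\Psi-u_0$ is $O(\ell^{-\infty})$ as $t\to-\infty$, and so is $\Psi-u_l$ as $t\to L\tau_*$. Duhamel's formula concludes. The time-reversed proof is the same. \finprf

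\begin{lem}\label{two}
Suppose that the defect is not elementary. Let $O\subset C_2$ be open and $Z\subset O$ measurable. If $1_Z$ commutes with $1_O\bS_21_O$, then $(k_1\prt_2-k_2\prt_1)1_Z=0$ on $O$ in the sense of distributions.
\end{lem}

\prf Use polar coordinates $(\kappa,\vartheta)$. The statement is local, so we may take $O$ to be a polar rectangle with closure in $C_2$. Choose a scalar $\phi\in C_c^\infty(C_2)$ equal to $1$ on $O$.

For $\Theta=\vartheta$ and $\Theta=-\vartheta$, the lines $\gamma_k$ pass on opposite sides of the origin. They cross the four mirrors in opposite orders, and the two products $A_4$ are the matrices (\ref{RE}). With a suitable orientation of $\vartheta$, lemma \ref{optics} gives, for $v\in V\otimes V$,
\begin{equation}\label{high}
\|(\bS_2-\Sigma_\pm)\,e^{\pm iL\vartheta}\phi\,v\|=O(L^{-\infty}).
\end{equation}
Since $\bS_2$ commutes with the energy, it is a family of operators $\bS(\kappa)$ acting in the variable $\vartheta$. View $\vartheta$ as a point of the circle, and let $\cP$ be the projection on the modes $e^{iL\vartheta}$ with integer $L\ge0$. Define
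\[
\mathcal R(\kappa)=\bS(\kappa)\phi-\phi\,\Sigma_+\cP-\phi\,\Sigma_-(1-\cP).
\]
By (\ref{high}), the sum $\sum_{L\in\mathbb Z}(1+|L|)^m\|\mathcal R(\kappa)e^{iL\vartheta}v\|^2$ is integrable for the measure $\kappa\,d\kappa$, for every $m$. So for almost every $\kappa$, $\mathcal R(\kappa)$ has a kernel $\mathcal R(\vartheta,\vartheta')$ which is square integrable together with all its $\vartheta'$-derivatives. On $O$ and off the diagonal, $\bS(\kappa)$ then has the kernel
\begin{equation}\label{kernel}
\frac{\Xi(\vartheta)}{2\pi\big(1-e^{i(\vartheta-\vartheta')}\big)}+\mathcal R(\vartheta,\vartheta'),\qquad\Xi=\Sigma_+-\Sigma_- .
\end{equation}
The matrix $\Xi$ is real-analytic. By proposition \ref{class}, it is not identically zero in $\vartheta$ for almost every $\kappa$. Fix $\kappa$ outside the exceptional null sets.

By hypothesis, (\ref{kernel}) vanishes almost everywhere on the symmetric set $Z_*$ of pairs of angles in $O$ with $1_Z(\vartheta)\ne1_Z(\vartheta')$. If a smooth function of one variable vanishes almost everywhere on a set, so do its derivatives. Differentiating (\ref{kernel}) in $\vartheta'$, we deduce
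\[
\iint_{Z_*}\frac{\|\Xi(\vartheta)\|^2}{|\vartheta-\vartheta'|^{2m}}\,d\vartheta\,d\vartheta'<\infty\qquad\text{for all }m .
\]
Near any point $\vartheta_0$ we have $\|\Xi(\vartheta)\|+\|\Xi(\vartheta')\|\ge c|\vartheta-\vartheta'|^d$, where $d\ge0$ is the order of vanishing of $\Xi$ at $\vartheta_0$. By the symmetry of $Z_*$, the function $|\vartheta-\vartheta'|^{-2}$ is thus integrable on $Z_*$ near $(\vartheta_0,\vartheta_0)$.

Let $\omega$ be a test function supported near $\vartheta_0$. If $\int\omega'1_Z\ne0$, then
\[
\int|\omega(\vartheta)|\,|1_Z(\vartheta+h)-1_Z(\vartheta)|\,d\vartheta\ge c|h|
\]
for small $h$. The integral of $|\vartheta-\vartheta'|^{-2}$ would then diverge like $\int dh/|h|$. Hence $\prt_\vartheta1_Z=0$. \finprf

\begin{lem}\label{reduce}
Let $n\geq3$, $k^0\in C_n$ and $i<j$. There are an open box $O\subset C_n$ containing $k^0$, a vector $z\in\RR^n$, and unitary matrices $A_\pm(k)$ such that, for $f_\pm\in L^2(O,V^{\otimes n})$,
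\begin{equation}\label{cluster}
\lim_{L\to\infty}\la e^{iLz\cdot k}f_+,\bS_n\,e^{iLz\cdot k}f_-\ra=\la A_+f_+,\bS_2\,A_-f_-\ra .
\end{equation}
Here $\bS_2$ acts on the variables $(k_i,k_j)$ and on the first two factors of $V^{\otimes n}$.
\end{lem}

\prf Take $\Theta=z\cdot k$ with $z_i=z_j=0$. The mirror with normal $\nu$ is crossed at the time $\nu\cdot z/(2\nu\cdot k)$. This time is $0$ for the four mirrors which involve only $x_i$ and $x_j$. For the other mirrors, the times at $k=k^0$ are distinct non-zero linear forms in the remaining components of $z$. For generic $z$ they are therefore distinct and non-zero, and they remain so, uniformly, on a small box $O$.

By density we may take $f_\pm\in C_c^\infty(O)$. For every small $\eps>0$, lemma \ref{optics} applies to $f_-$ with $\tau_*=-\eps$, and its time reverse applies to $f_+$ with $\tau_*=\eps$. Call $w_\pm$, $A_\pm$ and $u_\pm$ the last group elements, matrices and packets obtained. They do not depend on $\eps$. We have
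\[
w_\pm k=(\pm k_i,\pm k_j,k'),\qquad -w_\pm z=y=(0,0,y_3,\dots,y_n),\qquad0<y_3<\dots<y_n,
\]
where $k'$ is a signed permutation of the other momenta, the same for both signs. The phase of $u_\pm$ is $w_\pm k\cdot(x-Ly)-it'|k|^2$ with $it'=t$, that is, $u_\pm$ is a free packet translated by $Ly$.

Let $I=\{0,1\}$, so that $H_I$ is the two-particle Hamiltonian plus the free Hamiltonian on $\RR^{n-2}$. Apply to $A_\pm f_\pm$ the two-particle operator $W_\pm$ in $(k_i,k_j)$ and the inverse Fourier transform in $k'$. Then translate by $Ly$. This gives vectors $\psi_\pm\in D(H_I)$ whose scalar product is the right side of (\ref{cluster}). Let $\psi_\pm(t)=e^{-itH_I}\psi_\pm$. By the definition of the two-particle wave operators, $\psi_\pm(\pm\eps L)-u_\pm(\pm\eps L)\to0$.

Let $\chi=\zeta((x-Ly)/\delta L)$, with $\delta$ fixed and so small that $\chi$ is of type $I$. Its normal derivative vanishes on $\Gamma_0$ and $\Gamma_1$. By (\ref{loc}), $\|(i\prt_t-H)\chi\psi_\pm(t)\|\le c/L$, with $c$ independent of $t$ and $\eps$. For small $\eps$ we also have $(1-\chi)u_\pm(\pm\eps L)\to0$. Integrating from $t=\pm\eps L$ to $t=0$, we get
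\[
\limsup_{L\to\infty}\|W_\pm e^{iLz\cdot k}f_\pm-\chi\psi_\pm\|\le c\,\eps .
\]
The left side does not depend on $\eps$, so it is zero. Since $(1-\chi)\psi_\pm\to0$, (\ref{cluster}) follows. \finprf

\noindent\underline{Proof of theorem \ref{main}(ii):}\ Let $Z$ be a sublevel set of a conserved function, so that $1_Z$ commutes with $\bS_n$. We claim that $(k_i\prt_j-k_j\prt_i)1_Z=0$ on $C_n$ for all $i<j$. For $n=2$ this is lemma \ref{two}. For $n\geq3$, note that $1_Z$ commutes with $e^{iLz\cdot k}$ and $A_\pm$. By (\ref{cluster}), it commutes with $1_O\bS_21_O$. Lemma \ref{two} then applies for almost all values of the other momenta, and proves the claim near the arbitrary point $k^0$.

These vector fields span the tangent spaces to the spheres $|k|={\rm const}$, and each sphere meets $C_n$ in a connected set. So $1_Z$ depends only on $|k|$, and the same holds for the conserved function. \finprf

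\subsection{Examples}

\subsubsection{Example: defects on the line}

For $M=2$, an elementary defect either cuts the line into two Robin--Dirichlet ends, or reads $\Phi(+0)=U\Phi(-0)$ and $\prt_x\Phi(+0)=U\prt_x\Phi(-0)$ with $U\in U(N)$. In the family (\ref{CRbc}), the hierarchy is therefore conserved if and only if $b=c=0$ and $a=d=\pm1$.

A purely reflecting defect need not be integrable either. Two isospin components with different finite Robin parameters already fall under theorem \ref{main}(ii).

\subsubsection{Example: the Rosales series at a $\delta$ impurity}

We take $N=1$, $g>0$, and $\alpha=a=d=1$, $b=0$, $c=2\eta>0$ in (\ref{CRbc}). The field should then be continuous at $x=0$. We use the unfolded line and the normalization of \cite{CMR}, with $R,T$ as in (\ref{Kblock}). On two-particle states and at $t=0$, the series of \cite{CMR,CR} reads, for $\xi x>0$,
\[
\Phi_\xi(x)=\tilde a_\xi(x)-g\int\frac{dp\,dq_0\,dq_1}{(2\pi)^3}\,
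\frac{a_\xi^\dagger(p)a_\xi(q_1)a_\xi(q_0)\,e^{i(q_0+q_1-p)x}}{(p-q_0-\xi i0)(p-q_1-\xi i0)},
\]
where $\xi=\pm$ and $\tilde a_\xi(x)=\int\frac{dq}{2\pi}e^{iqx}a_\xi(q)$. A two-particle state $\psi$ is given by the functions $c_{\xi\xi'}(p,q)=\la\Omega,a_\xi(p)a_{\xi'}(q)\psi\ra$, subject to
\begin{equation}\label{RTrel}
c_{\xi\xi'}(p,q)=s(\xi'q-\xi p)\,c_{\xi'\xi}(q,p)=T(\xi p)\,c_{-\xi,\xi'}(p,q)+R(\xi p)\,c_{\xi\xi'}(-p,q).
\end{equation}

Let $y>0$ and $u(x,y)=\la\Omega,\tilde a_+(y)\Phi(x)\psi\ra$. The vacuum expectation of $\tilde a_+(y)a_\xi^\dagger(p)$ is $e^{ipy}+R(-p)e^{-ipy}$ for $\xi=+$, and $T(p)e^{ipy}$ for $\xi=-$. In the cubic term, the contributions of $R$ and $T$ vanish when the $p$ contour is closed in the lower and upper half-plane respectively. For $0<x<y$, the term $e^{ipy}$ gives residues at $q_0$ and $q_1$. Using the first relation in (\ref{RTrel}), we obtain
\[
u(x,y)=\int\frac{dp\,dq}{(2\pi)^2}\,e^{ipx+iqy}\times
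\begin{cases}c_{++}(p,q),&0<x<y,\\ s(-p-q)\,c_{-+}(p,q),&x<0.\end{cases}
\]

Let $h$ be smooth and supported near a point $(p^0,q^0)$ with $0<p^0<q^0$. For $0<p<q$, prescribe $c_{++}(-p,q)=h(p,q)$, and set $c_{-+}(p,q)$, $c_{+-}(-p,-q)$ and $c_{--}(p,-q)$ to zero. The relations (\ref{RTrel}) fix the rest. In particular $c_{++}(p,q)=R(p)h$ and $c_{-+}(-p,q)=T(p)h$. The jump $u(+0,y)-u(-0,y)$ extends to an entire function of $y$. As $1+R=T$, its Fourier transform near $q^0$ is
\[
\int\frac{dp}{2\pi}\,T(p)\,\big(1-s(p-q)\big)\,h(p,q).
\]
This is non-zero for suitable $h$, so the jump does not vanish identically on $y>0$. The series is thus discontinuous at the defect. The cause is the exchange factor $s(-p-q)$ between opposite sides of the origin, where the local model has no interaction.

\end{document}
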